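# Critical point and finite-size scaling of the cascade reversal in a closure of three-dimensional turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the energy cascade of three-dimensional turbulence reverses abruptly when the triads that mix helical modes of opposite sign are weakened by a factor $\lambda\lesssim0.3$. In this work the transition is treated analytically, in the Markovian random coupling closure of the same equations. For closures with local triads we prove that it is discontinuous. As the inertial ranges grow, every stationary spectrum sends all the injected energy to large scales below an explicit $\lambda_c$, and all of it to small scales above. No self-similarity is assumed. We also derive the function that rounds off the jump at finite Reynolds number and box size, and we show that a split cascade survives at $\lambda_c$, with a logarithmically diverging amplitude. For the closure with all triads and a constant memory time, the flux of the scale-invariant solution is obtained in closed form. It reverses at $\lambda_c=[(1936-135\pi^2)/(1936+405\pi^2)]^{1/2}\simeq0.319$.

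---

When a flow has two positive quadratic invariants, their conservation fixes the direction of the energy cascade. The three-dimensional Navier-Stokes equations (NSE) have only one, because helicity takes both signs, and the direction is left to a competition among triads of helical modes [1]. Homochiral triads, whose three modes have the same sign of helicity, produce an inverse cascade when they act alone [2]. In the full NSE they carry a backward flux of about 10% of the total [3].

Sahoo, Alexakis and Biferale [4] simulated the model proposed in Ref. [3], in which all other triads are multiplied by a factor $0\le\lambda\le1$:

$$
\partial_t{\bf u}=\lambda\,\mathbb P[{\bf u}\times{\bf w}]+(1-\lambda)\sum_\pm\mathbb P^\pm[{\bf u}^\pm\times{\bf w}^\pm]-\nu\Delta^4{\bf u}-\mu\Delta^{-2}{\bf u}+{\bf F}. \tag{1}
$$

Here ${\bf w}$ is the vorticity, $\mathbb P^\pm$ are the helical projectors and $\mathbb P=\mathbb P^++\mathbb P^-$. They found a reversal at $\lambda_c\simeq0.3$. From the trend with Reynolds number and box size, and from a scale-similarity argument, they concluded that it becomes discontinuous (see also the review [5]). Later simulations showed that the energy diverges as $(\lambda-\lambda_c)^{-2/3}$ [6]. To our knowledge, the jump, its location and its rounding have not been derived.

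Related results exist for other systems. In closures continued to noninteger dimension, the flux of the Kolmogorov solution changes sign at a crossover dimension, where the Kolmogorov constant diverges [7]. The case $\lambda=0$ was studied with a closure in Ref. [8]. In simulations of a chain of modes at its reversal point, the two fluxes were found to be inversely proportional to the lengths of the two ranges, and a logarithmic amplitude was proposed [9]. A diverging correlation length at reversal was recently obtained by perturbation theory in a stochastic shell model [10].

In this work we study the Markovian random coupling closure of Eq. (1). Closures of this type are exact for infinitely many copies of the flow coupled by white-in-time random coefficients [11], and they keep the invariants of each triad. We consider isotropic and mirror-symmetric statistics. For a triangle with sides $k_i$ and helicity signs $s_i$, let $Q$ be four times its area, $S=\sum_i s_ik_i$, and $a_1=s_2k_2-s_3k_3$, with $a_2,a_3$ defined cyclically. Define

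$$
G_{ij}=\sum_s\lambda_s^2S^2a_ia_j ,
$$

where the sum is over the four classes of signs, with $\lambda_s=1$ for the homochiral class and $\lambda_s=\lambda$ otherwise. With Waleffe's coupling coefficients [1] and $n_i=E(k_i)/k_i^2$, the energy transfer $T(k)$ is given, for any test function $\phi$, by

$$
\int\phi\,T\,dk=\int_{k_1<k_2<k_3}\frac{\theta\,Q^2}{k_1k_2k_3}\sum_{i,j}\phi(k_i)\,G_{ij}\,\frac{n_1n_2n_3}{n_j}\,dk_1dk_2dk_3 . \tag{2}
$$

The memory time $\theta(k_1,k_2,k_3)$ is set by the variance of the random coefficients and absorbs numerical factors. We take Eq. (2) as the definition of the model. The identities $\sum a_i=\sum s_ik_ia_i=0$ express the conservation of energy and helicity.

The matrix $G$ is linear in $\lambda^2$. Throughout, $\{i,j,l\}=\{1,2,3\}$ when the three indices appear together. At $\lambda=1$,

$$
G_{ii}=4\left[k_i^2(k_j^2+k_l^2)+(k_j^2-k_l^2)^2\right],\qquad
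G_{ij}=-4\left[k_i^2k_j^2+(k_i^2-k_l^2)(k_j^2-k_l^2)\right]. \tag{3}
$$

We take $\theta$ symmetric and homogeneous of degree $-\sigma$, with $0\le\sigma\le2$, and set $m=4-\sigma/2$. The constant-flux spectrum is then $k^{2-m}$, which is Kolmogorov's $k^{-5/3}$ for $\sigma=2/3$. We call the closure *local* if $\theta$ is a Lipschitz function of the shape of the triangle, positive for $k_3<\rho k_1$ and zero otherwise, with $1<\rho\le\sqrt2$. Removing elongated triads is a standard way to eliminate sweeping [12]. They are restored at the end of the paper.

Let the forcing wavenumber and the injection rate be one, and introduce $x=\ln k$ and the compensated spectrum $v(x)=k^{m-2}E(k)$. A triad has legs at $X+y_i$, with $0=y_1<y_2<y_3$. Put $r_i=e^{y_i}$ and $v_i=v(X+y_i)$. For $\mathcal T=kT$, Eq. (2) becomes

$$
\int\phi\,\mathcal T\,dx=\int dX\int d\omega\sum_i\phi(X+y_i)\,t_i,\qquad t_i=\sum_jB_{ij}\frac{v_1v_2v_3}{v_j}. \tag{4}
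$$

Here $B_{ij}=G_{ij}r_j^m$ and $d\omega=\theta Q^2(r_1r_2r_3)^{-m}dy_2dy_3$, both evaluated on the sides $r_i$. Note that $\sum_iB_{ij}=0$. A stationary spectrum is a nonnegative solution of

$$
\mathcal T+f=(\Gamma_\mu+\Gamma_\nu)\,v,\qquad \Gamma_\mu=e^{-\kappa_\mu(x+R_-)},\qquad\Gamma_\nu=e^{\kappa_\nu(x-R_+)} . \tag{5}
$$

The forcing $f\ge0$ is Lipschitz, is supported in $[-1,1]$ and has unit integral. Any $\kappa_\mu,\kappa_\nu>0$ are allowed, which covers ordinary viscosity and the dissipative terms of Eq. (1). The logarithmic lengths $R_\pm\ge4$ of the two inertial ranges grow linearly with $\ln(1/\nu)$ and $\ln(1/\mu)$, and we write $R=R_-+R_+$. As in a simulation, the modes are truncated, to any bounded closed interval $I\supset[-R_--3,R_++3]$. The fractions of energy dissipated at large and small scales are $\varepsilon_\mu=\int\Gamma_\mu v$ and $\varepsilon_\nu=\int\Gamma_\nu v=1-\varepsilon_\mu$.

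Two coefficients control the transition. With $A_j=B_{jj}$, they are

$$
M(\lambda)=\int d\omega\sum_{i,j}y_iB_{ij},\qquad D(\lambda)=\frac12\int d\omega\,\Phi(y),\qquad
\Phi(\xi)=\sum_jA_j(\xi_j-\xi_i)(\xi_j-\xi_l). \tag{6}
$$

Our main result is the following. For every local closure, $D>0$ and $M(0)<0<M(1)$, so $M$ vanishes only at

$$
\lambda_c=\left[\frac{M(0)}{M(0)-M(1)}\right]^{1/2}\in(0,1). \tag{7}
$$

Stationary spectra exist, and every one of them has three properties. Here and below, $C$ and $c$ are positive constants independent of $\lambda$, $R_\pm$, $I$ and the solution.

(i) The transition is discontinuous:

$$
\varepsilon_\nu\le\frac{C}{|\lambda-\lambda_c|^3R_+^2}\quad(\lambda<\lambda_c),\qquad
\varepsilon_\mu\le\frac{C}{|\lambda-\lambda_c|^3R_-^2}\quad(\lambda>\lambda_c). \tag{8}
$$

(ii) For fixed $\lambda\ne\lambda_c$ and $R_\pm\to\infty$, $v$ tends to $|M|^{-1/2}$ on the inertial range that carries the cascade and to zero on the other. Convergence means that the average over the range of the absolute difference vanishes.

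(iii) Let $\gamma=M/D$. Uniformly for bounded $|\gamma|R$,

$$
\varepsilon_\mu=\frac{1-e^{-\gamma R_+}}{e^{\gamma R_-}-e^{-\gamma R_+}}+O(R^{-1/2}). \tag{9}
$$

At $\lambda=\lambda_c$, with $V$ the local average of $v$ defined below,

$$
\varepsilon_\mu=\frac{R_+}{R}+O(R^{-1/2}),\qquad V(0)^2=\frac{R_+R_-}{DR}+O(R^{3/4}). \tag{10}
$$

We begin the proof with the sign of $M$. For a homochiral triad, $\sum a_i\phi(r_i)$ equals $-a_1a_2a_3$ times the second divided difference of $\phi$. Since $\ln r$ is concave and $r^m$ is convex, every scalene triangle contributes negatively to $M(0)$. For any $\lambda$, the rows and columns of $G$ sum to zero, so

$$
\sum_{i,j}y_iB_{ij}=-\sum_{i<j}G_{ij}(y_i-y_j)(r_i^m-r_j^m). \tag{11}
$$

In a local triad $|k_i^2-k_l^2|<k_1^2$, and Eq. (3) gives $G_{ij}<0$ for $i\neq j$. Hence $M(1)>0$. By linearity in $\lambda^2$ we obtain Eq. (7), and $|M|\ge c|\lambda-\lambda_c|$.

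Next we show that, for every scalene local triad, $\Phi(\xi)>0$ unless $\xi_1=\xi_2=\xi_3$. This implies $D\geq c$. The form depends only on differences, and for $\xi_3=0$ it is

$$
A_1\xi_1^2+A_2\xi_2^2-(A_1+A_2-A_3)\xi_1\xi_2 .
$$

It is therefore positive exactly when the numbers $\alpha_j=\sqrt{A_j}$ satisfy the strict triangle inequalities. By linearity it suffices to treat $\lambda=0$ and $\lambda=1$. Let the sides be $1<p<q<\sqrt2$ and let $h=m/2\in(1,2]$. The inequality $\alpha_3<\alpha_1+\alpha_2$ need only be checked at $h=2$, since $\alpha_1/\alpha_3$ and $\alpha_2/\alpha_3$ decrease with $h$.

At $\lambda=0$ the $\alpha_j$ are proportional to $q-p$, $(q-1)p^h$ and $(p-1)q^h$. Clearly $\alpha_1<\alpha_2$, and $\alpha_2<\alpha_1+\alpha_3$ by the convexity of $r^h$. At $h=2$, the difference $\alpha_1+\alpha_2-\alpha_3$ is proportional to $(q-p)(1+p+q-pq)>0$.

At $\lambda=1$ put $P=p^2$, $Z=q^2$, $d=Z-P<1$ and $g_i=G_{ii}/4$. Equation (3) gives

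$$
g_2-g_1=(P-1)(3Z-P-1)>0,\qquad g_2-g_3=d\,(P+Z-3)<d<g_3d/P .
$$

Thus $g_1<g_2<g_3Z/P$, and so $\alpha_1<\alpha_2<\alpha_3$. Using $Z<2$ and $g_1=P+Z+d^2$,

$$
Z^2g_3-P^2g_2=d\left[d^2+PZ+(P+Z)(PZ+1)\right]<d^2+2Pd+(1+2P)(P+Z)d<(1+2P)g_1 .
$$

In the last step the difference of the two sides is $(1-d)[(1+2P)(P+Z)-2Pd]>0$. Since $g_1<\sqrt{g_1g_2}$, it follows that $Z\sqrt{g_3}<\sqrt{g_1}+P\sqrt{g_2}$. This is the remaining triangle inequality.

To obtain stationary spectra, write $\Gamma=\Gamma_\mu+\Gamma_\nu$ and $\mathcal T=\mathcal G-\eta v$. The gain $\mathcal G\ge0$ collects the terms $i=j$ in Eq. (4), and $\eta$ is linear in $v$. Both are Lipschitz functions of $x$ for any finite measure $v$. For small $\tau$, the map $v\mapsto v+\tau(\mathcal T+f-\Gamma v)$ is weakly continuous and preserves the compact convex set of nonnegative measures on $I$ with mass at most $1/\min\Gamma$. By the Schauder-Tychonoff theorem it has a fixed point, which solves Eq. (5).

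Any solution obeys $(\eta+\Gamma)v=\mathcal G+f$. If the Lipschitz function $\eta+\Gamma$ vanished at a point $x_0$ where $\mathcal G+f>0$, then $v$ would exceed a multiple of $1/|x-x_0|$ nearby and would have infinite mass. So $v$ is continuous and positive near every such point. This makes $\mathcal G>0$ within a distance $\ln\rho$ of the point. Starting from the forcing range and iterating, we find that $v$ is continuous and positive on all of $I$.

The central step is to divide the equation by its solution, as in Picone's identity for Sturm-Liouville problems [13]. Let $\xi_j=\sqrt{v_1v_2v_3}/v_j$, so that $\xi_i\xi_j=v_l$, and let $t_l^0=\sum_jB_{lj}$. Then

$$
\sum_i\frac{t_i}{v_i}=\Phi(\xi)-\sum_lt_l^0v_l,\qquad\sum_lt_l^0=0 . \tag{12}
$$

Indeed, both sides contain $\sum_jA_j\xi_j^2$. The coefficient of $v_l$ is $B_{ij}+B_{ji}$ on the left and $A_l-A_i-A_j-t_l^0$ on the right, and these agree because the columns of $B$ sum to zero.

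In Eq. (4) choose $\phi=1/v$ on $J=[-R_--3,R_++3]$ and $\phi=0$ elsewhere. By Eq. (5), the left side is at most $\int_J\Gamma\le C$. For the triads inside $J$, the terms $t_l^0v_l$ cancel on integration over $X$, except within $\ln\rho$ of the ends of $J$. A triad that straddles an end contributes at least $-C(v_1+v_2+v_3)$. Near the ends $\Gamma\ge1$, and $\int\Gamma v=1$, so all these boundary terms are bounded. Therefore

$$
\int dX\int d\omega\,\Phi(\xi)\le C, \tag{13}
$$

where the integral is over the triads inside $J$.

On a fixed small rectangle of scalene shapes, $\Phi(\xi)\ge c(\max\xi-\min\xi)^2$. Each $\sqrt{v_l}=\sqrt{\xi_i\xi_j}$ lies between $\min\xi$ and $\max\xi$. Equation (13) thus bounds the integral of $(\sqrt{v(X+y_2)}-\sqrt{v(X)})^2$ over $X$ and over an interval of shifts $y_2$. Any sufficiently small shift is the difference of two shifts in that interval, and any shift up to one is the sum of a bounded number of small ones. The triangle inequality in $L^2$ then gives, for $-R_-\le x\le R_+$,

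$$
\Omega(x)\equiv\iint_{|y|,|z|<1/2}\left(\sqrt{v(x+y)}-\sqrt{v(x+z)}\right)^2dy\,dz\le C,\qquad\int_{-R_-}^{R_+}\Omega\,dx\le C . \tag{14}
$$

The total departure from local Kolmogorov scaling is therefore bounded, however long the inertial ranges are and however close $\lambda$ is to $\lambda_c$.

Fix an even Lipschitz probability density $\varrho$ supported in $[-\frac12,\frac12]$, and define

$$
V(x)=\int\varrho(y)\,v(x+y)\,dy,\qquad\delta(x)=\int_{|y|<1/2}|v(x+y)-V(x)|\,dy .
$$

The Cauchy-Schwarz inequality gives $\delta^2\le C\Omega(V+\delta)$, and $\int\varrho'=0$ gives a bound on $V'$. Hence

$$
\delta^2\le C\Omega\,(V+\Omega),\qquad|V'|\le C\delta . \tag{15}
$$

It follows that $|(\sqrt{1+V})'|\le C\sqrt\Omega$. At $x=\pm R_\pm$ the dissipation bounds $V$ by $C$. By Eq. (14), $V(x)$ is then at most $C$ times one plus the distance to the nearer of these two points.

The energy flux is $\Pi(x)=\int_{y>x}\mathcal T\,dy$. Equation (5) gives $|\Pi|\le1$ and

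$$
\Pi(x)=-\varepsilon_\mu+\int_{y<x}f+\int_{y>x}\Gamma_\mu v-\int_{y<x}\Gamma_\nu v . \tag{16}
$$

By the bound on $V$ and by $\int\Gamma v=1$, the last two integrals are at most $Ce^{-c(x+R_-)}$ and $Ce^{-c(R_+-x)}$, respectively.

On the other hand, only triads that straddle $x$ contribute to the flux. Thus

$$
\Pi(x)=\iint K(y,z)\,v(x+y)\,v(x+z)\,dy\,dz,
$$

with $K$ symmetric, bounded and supported in $|y|,|z|\le\ln\rho$. Inserting $v=e^{sx}$ in Eq. (4) gives

$$
\iint K\,e^{s(y+z)}dy\,dz=\int d\omega\sum_{i,j}B_{ij}\,e^{s(y_1+y_2+y_3-y_j)}\,\frac{1-e^{-2sy_i}}{2s}=M-2Ds+O(s^2).
$$

For the linear term we used $\sum_iB_{ij}=0$, which reduces the sum at fixed $j$ to $-A_j(y_j-y_i)(y_j-y_l)$. So $K_1(y)=\int K\,dz$ has integral $M$ and first moment $-D$. Expanding $v$ around $V(x)$,

$$
\Pi=MV^2+2V\int(K_1-M\varrho)(y)\,v(x+y)\,dy+O(\delta^2), \tag{17}
$$

where the integral is $O(\delta)$. Equation (15) now yields

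$$
|\Pi-MV^2|\le C\left(V^{3/2}\Omega^{1/2}+V\Omega+\Omega^2\right)\le\tfrac12|M|V^2+C\,\Omega^2/|M|^3 . \tag{18}
$$

The second inequality, valid for $M\neq0$, is Young's inequality.

Property (i) follows. Let $\lambda<\lambda_c$, so that $M<0$. By Eq. (14) there is a point $x\in[1,R_+/2]$ with $\Omega(x)\le C/R_+$. At that point Eq. (18) gives $\Pi\le C|M|^{-3}R_+^{-2}$, while Eq. (16) gives $\Pi\ge\varepsilon_\nu-Ce^{-cR_+/2}$. This is the first bound in Eq. (8). For $\lambda>\lambda_c$, the same argument at a point of $[-R_-/2,-1]$ gives the second.

For property (ii), fix $\lambda\ne\lambda_c$. Equation (18) and $|\Pi|\le1$ show that $V$ is bounded. Both $\delta$ and $|\Pi-MV^2|$ are then $O(\sqrt\Omega)$, so their averages over either inertial range are $O(R_\pm^{-1/2})$. By Eqs. (8) and (16), $\Pi$ tends in the mean to $\operatorname{sign}M$ on one range and to zero on the other. This proves (ii).

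For property (iii) we keep the middle term of Eq. (17). Let

$$
N(y)=-\int_{-\infty}^y(K_1-M\varrho),\qquad W(x)=\int N(y)\,v(x+y)\,dy .
$$

The function $N$ is supported in $[-\frac12,\frac12]$ and has integral $-D$, so $W=-DV+O(\delta)$. The middle term equals

$$
2VW'=(2VW+DV^2)'+O(\delta^2).
$$

Define $U=-V^2-2VW/D$, which satisfies $U=V^2+O(V\delta)$. Equation (17) becomes

$$
DU'=MU-\Pi+\mathcal E,\qquad|\mathcal E|\le C(\delta^2+M^2V^2),\qquad|U(\pm R_\pm)|\le C . \tag{19}
$$

Assume that $|\gamma|R$ is bounded, and let constants depend on this bound. We already know that $V\le CR$. Together with Eqs. (14) and (15), this gives $\int|\mathcal E|\,dx\le C(1+\sup V)\le CR$. Integrating Eq. (19) then gives $|U|\le CR$, and hence the better bound $V\le C\sqrt R$. Therefore $\int|\mathcal E|\,dx\le C\sqrt R$.

Now multiply Eq. (19) by $e^{-\gamma x}$, integrate from $-R_-$ to $R_+$, and use Eq. (16):

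$$
\varepsilon_\mu\int_{-R_-}^{R_+}e^{-\gamma x}dx=\int_0^{R_+}e^{-\gamma x}dx+O(\sqrt R).
$$

This is Eq. (9). At $\gamma=0$, integration from $-R_-$ to $0$ gives $DU(0)=\varepsilon_\mu R_-+O(\sqrt R)$. Since $V\delta=O(R^{3/4})$, Eq. (10) follows and the proof is complete.

Equation (9) is the gambler's-ruin probability for a random walk in $\ln k$ with drift $M$ and diffusivity $D$, started at the forcing scale. The jump is rounded over a window $|\lambda-\lambda_c|\sim1/R$, which closes only logarithmically with the Reynolds number and the box size. This offers an explanation for the bidirectional cascade seen at finite resolution in Ref. [4]. Equation (10) accounts for the accompanying peak of the spectrum at the forcing scale. It also proves, for the present model, the splitting rule observed in the chain of Ref. [9].

Property (ii) gives a Kolmogorov constant that diverges as $|\lambda-\lambda_c|^{-1/2}$ for a prescribed memory time. Suppose instead that the prefactor of $\theta$ follows the turnover time, $\theta\propto v^{-1/2}$, as in eddy-damped closures [7]. The flux relation for the scale-invariant state then gives $v\propto|\lambda-\lambda_c|^{-2/3}$, the exponent measured in Ref. [6].

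The value of $\lambda_c$ depends on $\theta$. It is small for local closures, because nearly equilateral homochiral triads transfer little energy. To compare with the simulations we now keep all triads and take $\theta=1$, as in the original random coupling model [11]. The spectrum $E=vk^{-2}$ with constant $v$ then carries the constant flux $Mv^2$, with $M$ given by Eq. (6).

In each term of Eq. (11), scale the two paired sides to $1$ and $q<1$, and call the third side $p$. Then

$$
M=\int_0^1\frac{(1-q^4)\ln q}{q^5}\left[\int_{1-q}^{1+q}\frac{Q^2}{p^5}\,G_{12}(1,q,p)\,dp\right]dq, \tag{20}
$$

where $Q^2=[p^2-(1-q)^2][(1+q)^2-p^2]$. The integral over $p$ is done first. This order is legitimate: the integral in Eq. (6) converges absolutely, and a cutoff $k_1/k_3>\epsilon$ changes Eq. (20) by $O(\epsilon\ln\epsilon)$.

The homochiral part of $G_{12}$ is $(1+q+p)^2(q-p)(p-1)=G^e+G^o$, with

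$$
G^e=-p^4+(1+q^2)p^2-2q^2,\qquad G^o=-(1+q)p^3+qp^2+(1+q)(1+q^2)p-q(1+q^2).
$$

By Eq. (3), the sum of the four classes is $4G^e$. Hence $G_{12}=(1+3\lambda^2)G^e+(1-\lambda^2)G^o$. With $\Lambda=\ln[(1+q)/(1-q)]$, the integrals $I_j=\int Q^2p^{j-5}dp$ are

$$
I_4=(1-q^2)^2I_0=2q(1+q^2)-(1-q^2)^2\Lambda,\qquad I_3=(1-q^2)I_1=\tfrac{16}3q^3,\qquad I_2=2(1+q^2)\Lambda-4q .
$$

The contributions of $G^e$ and $G^o$ to the bracket in Eq. (20) are therefore

$$
h_e=(3+4q^2+3q^4)\Lambda-6q(1+q^2)-\frac{4q^3(1+q^2)}{(1-q^2)^2},
$$

$$
h_o=\frac{32q^5}{3(1-q)}+3q(1+q^2)\Lambda-4q^2-\frac{2q^2(1+q^2)^2}{(1-q^2)^2}.
$$

Expanding in powers of $q$, with sums over positive integers,

$$
\frac{1-q^4}{q^4}h_e=-\sum_{n\ \rm odd}\left[16+\frac{32}{n^2-4}+\frac{48}{n^2-16}\right]q^n,
$$

$$
\frac{1-q^4}{q^4}h_o=\frac{32}3\sum_{n=1}^4q^n-\sum_{n\ \rm even}\left[16+\frac{12}{n^2-1}+\frac{36}{n^2-9}\right]q^n .
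$$

Integration against $\ln q\,dq/q$ replaces $q^n$ by $-1/n^2$. After partial fractions, the sums of $1/(n^2-b^2)$ telescope. They give $0$ for odd $n$ and $b=2,4$, and $1/(2b^2)$ for even $n$ and $b=1,3$. The first series yields $(16-8-3)\pi^2/8=5\pi^2/8$. The second yields

$$
-\frac{410}{27}+(16-12-4)\frac{\pi^2}{24}+6+\frac29=-\frac{242}{27}.
$$

We conclude that

$$
M(\lambda)=\frac{5\pi^2}{8}(1+3\lambda^2)-\frac{242}{27}(1-\lambda^2),\qquad
\lambda_c=\sqrt{\frac{1936-135\pi^2}{1936+405\pi^2}}\simeq0.319 . \tag{21}
$$

Equation (21) contains no fitted parameter and lies close to the value $\lambda_c\simeq0.3$ of Refs. [4,6]. It also gives the homochiral share of the flux at $\lambda=1$ as $M(0)/M(1)\simeq-0.113$, against the measured value of about $-0.1$ [3].

In this work we have shown that the discontinuous reversal inferred in Ref. [4] is an exact property of a class of closures built on the helical triads of the NSE. It holds for all their isotropic, mirror-symmetric stationary states. The scale similarity that was assumed in the earlier argument is here derived from the equation, through the bound (14). The same bound gives the shape and width of the transition and the behavior at the critical point.

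These results have two limitations. They concern the closure, and we have not proved them for Eq. (1) itself. In addition, properties (i)-(iii) are proved only for local triads, because $\Phi$ is not positive for elongated ones. For the closure with all triads, Eq. (21) is the exact reversal point of the scale-invariant solution, but we have not shown that every stationary state approaches that solution. Whether Eq. (9) describes the unclosed dynamics can be tested in simulations by varying the lengths of the two inertial ranges separately near $\lambda_c$.

---

[1] F. Waleffe, Phys. Fluids A **4**, 350 (1992).

[2] L. Biferale, S. Musacchio, and F. Toschi, Phys. Rev. Lett. **108**, 164501 (2012).

[3] A. Alexakis, J. Fluid Mech. **812**, 752 (2017).

[4] G. Sahoo, A. Alexakis, and L. Biferale, Phys. Rev. Lett. **118**, 164501 (2017).

[5] A. Alexakis and L. Biferale, Phys. Rep. **767-769**, 1 (2018).

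[6] A. Alexakis and L. Biferale, Phil. Trans. R. Soc. A **380**, 20210243 (2022), arXiv:2109.01073.

[7] U. Frisch, M. Lesieur, and P.-L. Sulem, Phys. Rev. Lett. **37**, 895 (1976); J.-D. Fournier and U. Frisch, Phys. Rev. A **17**, 747 (1978).

[8] A. Briard, L. Biferale, and T. Gomez, Phys. Rev. Fluids **2**, 102602 (2017), arXiv:1707.06191.

[9] N. Vladimirova, M. Shavit, and G. Falkovich, Phys. Rev. X **11**, 021063 (2021), arXiv:2101.10418.

[10] A. A. Mailybaev, arXiv:2611.37306 (2026).

[11] U. Frisch, M. Lesieur, and A. Brissaud, J. Fluid Mech. **65**, 145 (1974).

[12] R. H. Kraichnan, Phys. Fluids **7**, 1723 (1964).

[13] M. Picone, Ann. Scuola Norm. Sup. Pisa **11**, 1 (1910).
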